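# The sharp convergence threshold for the two-relaxation-times approximation of a scalar conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aregba-Driollet and Bellotti proved that their two-relaxation-times kinetic system converges to the entropy solution when its relaxation operator is quasi-monotone. We prove convergence, with error $O(\sqrt{\varepsilon_a t})$, whenever the Lipschitz constant of the flux is at most an explicit number $\kappa$. This condition is strictly weaker unless the two relaxation times are equal. It is also sharp: above $\kappa$, convergence fails for some smooth flux and some data tending to equilibrium. The proof filters one moment in time, which turns the system into a quasi-monotone system with memory.

## 1. Introduction

Let $U$ be the entropy solution [10] of
$$U_t+\varphi(U)_x=0,\qquad U(0)=u_0 .\tag{1}$$
In moment form, the two-relaxation-times approximation of [1] is
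$$u_t+v_x=0,\qquad v_t+\lambda^2w_x=\frac{\varphi(u)-v}{\varepsilon_a},\qquad w_t+v_x=\frac{\theta u-w}{\varepsilon_s}.\tag{2}$$
Here $\theta=2\mathscr L$ in the notation of [1]. The kinetic densities $u-w$ and $(w\pm v/\lambda)/2$ have velocities $0$ and $\pm\lambda$. We write
$$Y=(u,v,w),\qquad E(u)=(u,\varphi(u),\theta u),\qquad \rho=\varepsilon_s/\varepsilon_a ,$$
and call $E(u_0)$ *equilibrium data*. For $\theta=1$ such data give the classical Jin–Xin system [8], so we assume $0<\theta<1$.

Dividing $x$, $v$ and $\varphi$ by $\lambda$, **we take $\lambda=1$**. In the original variables, $|\varphi'|\le\ell$ reads $|\varphi'|/\lambda\le\ell$.

A *solution* is a weak solution in $C([0,\infty);L^1_{\rm loc})$ that is bounded on every strip $[0,T]\times\mathbb R$. By integration along characteristics, solutions are unique for locally Lipschitz $\varphi$ and propagate with speed at most $1$. For globally Lipschitz $\varphi$ they exist for all bounded data. We write $\|\cdot\|$ for the $L^1(\mathbb R)$ norm.

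### Known results

For $\rho=1$, convergence under $|\varphi'|\le\theta$ is due to Natalini [12]. For general $\rho$, the best result I know is that of Aregba-Driollet and Bellotti [1, Theorems 1 and 2]. They take equilibrium data with $u_0\in L^1\cap BV$ and $|u_0|\le\mu$, and assume $|\varphi'|\le\ell$ on $[-\mu,\mu]$. They prove convergence, without a rate, if
$$\ell\le\kappa_{\rm qm}:=\min\Big(\frac\theta\rho,\;1-\frac{1-\theta}{\rho}\Big).\tag{3}$$
For $u_0\in L^\infty$ they also require $\theta\ge2(1-\rho)$. They leave open what happens when (3) fails, in particular when $\rho\to0$ or $\rho\to\infty$.

The related lattice Boltzmann results [2] and [3, Theorem 1] also assume a monotone collision step. Rates of order $\sqrt\varepsilon$ are classical for contractive relaxation systems [9].

### New results

Define
$$\boxed{\ \kappa(\theta,\rho)^2=\max_{0\le y\le\min(1,\theta/\rho)}\ 4y(1-y)\,\frac{\theta-\rho y}{1-\rho y}\ }\qquad(\kappa>0).\tag{4}$$
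This function is continuous and strictly decreasing in $\rho$, with
$$\kappa(\theta,0^+)=\sqrt\theta,\qquad \kappa(\theta,1)=\theta,\qquad \kappa(\theta,\rho)\sim\frac{2(1-\sqrt{1-\theta})}{\sqrt\rho}\quad(\rho\to\infty).$$

**Theorem 1 (stability and rate).** Let $0<\ell\le\kappa(\theta,\rho)$ and $\Lambda=\max(1,\ell/\theta)$. Let $\varphi$ be locally Lipschitz, with $|\varphi'|\le\ell$ on $[-\Lambda\mu,\Lambda\mu]$. If $|u_0|\le\mu$, then (2) with data $E(u_0)$ has a unique solution, bounded on $[0,\infty)\times\mathbb R$. Moreover:

(a) We have $|u|\le\Lambda\mu$ and $\mathrm{TV}(u(t))\le\Lambda\,\mathrm{TV}(u_0)$. Any two such solutions satisfy $\|u(t)-\tilde u(t)\|\le\Lambda\|u_0-\tilde u_0\|$.

(b) If $u_0\in BV$, then for all $t\ge0$,
$$\|u(t)-U(t)\|\le C(\theta,\ell)\,\sqrt{\varepsilon_a t}\ \mathrm{TV}(u_0).$$

(c) Without any $BV$ assumption, $u\to U$ in $C([0,T];L^1_{\rm loc})$ for every $T$, as $(\varepsilon_a,\varepsilon_s)\to0$ subject to $\ell\le\kappa(\theta,\rho)$.

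**Theorem 2 (the threshold is sharp).** Let $(\varepsilon_a^n,\varepsilon_s^n)\to0$, with ratios $\rho_n$, and let $\ell>0$.

(a) Suppose that $\ell\le\kappa(\theta,\rho_n)$ for large $n$ and that $|\varphi'|\le\ell$ on $\mathbb R$. If bounded data $Y_0^n$ converge in $L^1_{\rm loc}$ to any $(u_0,v_0,w_0)\in L^\infty$, then $u^n\to U$ in $C([0,T];L^1_{\rm loc})$ for every $T$.

(b) Suppose that $\ell>\liminf\kappa(\theta,\rho_n)$. Then, along a subsequence, this conclusion fails for some smooth $\varphi$ with $|\varphi'|\le\ell$, some $u_0\in BV$, and some smooth, uniformly bounded data $Y_0^n\to E(u_0)$ in $L^1_{\rm loc}$. If $\rho_n$ has a limit in $(0,\infty]$, these can be chosen so that $u^n$ converges to a shock violating the entropy condition.

**Theorem 3 (exact range of the comparison principle).** Fix $\varepsilon_a,\varepsilon_s$ and take equilibrium data. The maps $u_0\mapsto u(t)$ preserve order for every flux with $|\varphi'|\le\ell$ if and only if $\ell\le\min(\theta,\kappa(\theta,\rho))$.

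**Comparison with [1].** For $\rho<1$ we have $\kappa_{\rm qm}<\theta<\kappa$. For $\rho>1$, the choice $y=\theta/(2\rho)$ gives $\kappa\ge\theta/\sqrt\rho>\kappa_{\rm qm}$. Since (3) implies $\Lambda=1$, Theorem 1 contains both theorems of [1] and enlarges their range for every $\rho\ne1$.

In the numerical example of [1], $\theta=1/2$ and $\ell=1/3$, condition (3) means $3/4\le\rho\le3/2$. Theorem 1 covers all $0<\rho\le11/4$ (take $y=1/10$).

If $\rho\to0$, convergence holds under the strict Chapman–Enskog condition $\ell<\sqrt\theta$. If $\rho\to\infty$, Theorem 2(b) applies to every $\ell>0$.

**Scope of the sharpness statement.** The data in Theorem 2(b) converge to equilibrium but are not exactly at equilibrium. The threshold concerns the class of all fluxes with a given Lipschitz bound. A particular flux, such as a convex one, may allow more.

**Borrowed ideas.** Our representation of the function $q$ below parallels the treatment of viscoelastic wave numbers as complete Bernstein functions [13]. Entropy inequalities with decreasing memory kernels appear in [4]. The rate uses Kuznetsov's method [11]. Non-entropic travelling waves are known for diffusive–dispersive equations [7], and oscillating profiles of (2) were observed in [1].

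## 2. Two kernels

Rescale $(t,x)$ so that $\varepsilon_a=1$, and put $\beta=1/\rho$. In Sections 2–4 we assume $0<\ell\le\kappa$, and the positive constants $C,\omega$ depend only on $\theta$ and $\ell$. A hat denotes the Laplace transform in $t$, and $*$ denotes convolution over $[0,t]$. Set
$$h(s)=\frac{s+\beta}{s+\theta\beta}.$$

The function maximised in (4) is $4y(1-y)/h(-y)$. It vanishes at both endpoints and has negative derivative at interior points $y\ge1/2$. A maximiser $\sigma$ therefore satisfies $0<\sigma<\min(1/2,\theta\beta)$. In particular $\beta\ge\ell^2/4$.

By maximality, the cubic on the left of the next identity has a double zero at $-\sigma$. Comparing coefficients of $s^2$ gives
$$4s(s+1)(s+\theta\beta)+\kappa^2(s+\beta)=4(s+\sigma)^2(s+\gamma),\qquad \gamma=1+\theta\beta-2\sigma>\theta\beta.\tag{5}$$
Let $I$ be the closed interval with endpoints $\beta$ and $\gamma$. Define
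$$q(s)=\frac{\frac\kappa2(s+\beta)+(s+\sigma)\sqrt{(s+\beta)(s+\gamma)}}{s+\theta\beta},$$
where the square root is holomorphic off $-I$ and asymptotic to $s$ at infinity. By (5), $q$ solves $q^2-\kappa hq=s(s+1)h$, that is,
$$\frac qh-\kappa=\frac{s(s+1)}q.\tag{6}$$

**Lemma 4.** Let $q_0=\kappa/\theta$. There are smooth, nonnegative, nonincreasing functions $b,K$ on $[0,\infty)$ such that
$$q=q_0+s(1+\hat b),\qquad \frac1q=\hat K,$$
$$\int_0^\infty e^{\omega t}b\,dt\le C,\qquad K(0)=1,\qquad K(t)\le e^{-\omega t}.$$
Moreover,
$$q_0\Big(\theta+\theta\int_0^\infty b\,dt+(1-\theta)\frac{q_0}\beta\Big)=1.\tag{7}$$

*Proof.* Evaluating (5) at $0$ and at $-\theta\beta$ gives
$$\sigma\sqrt{\beta\gamma}=\tfrac\kappa2\beta,\qquad(\theta\beta-\sigma)\sqrt{(1-\theta)\beta(\gamma-\theta\beta)}=\tfrac\kappa2(1-\theta)\beta.$$
Hence $q(0)=q_0$, and the singularity of $q$ at $-\theta\beta$ is removable. So $B(s)=(q(s)-q_0)/s-1$ is bounded and holomorphic off $-I$, and vanishes at infinity.

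For $\tau\in I$ we have $\operatorname{Im}B(-\tau\pm i0)=\mp\pi\nu(\tau)$, where
$$\nu(\tau)=\frac{(\tau-\sigma)\sqrt{|(\tau-\beta)(\tau-\gamma)|}}{\pi\tau(\tau-\theta\beta)}\ge0.$$
Cauchy's formula gives $B(s)=\int_I\nu(\tau)(s+\tau)^{-1}d\tau$. Thus $B=\hat b$ with
$$b(t)=\int_Ie^{-\tau t}\nu(\tau)\,d\tau .$$
(If $\beta=\gamma$, then $b=0$.)

Differentiating (6) at $s=0$ gives (7). In particular $\int b\le1/\ell$. Since $\beta\ge\ell^2/4$, we can choose $\omega=\omega(\theta,\ell)$ with $\omega\le\theta\beta/2$ and $\omega(1+2/\ell)<\ell$. As $I\subset(\theta\beta,\infty)$, we get $\int e^{\omega t}b\le2\int b\le2/\ell$. As $q_0\ge\ell$, it follows that $q>0$ on $[-\omega,\infty)$.

The formula $q=q_0+s+\int_I\frac{s}{s+\tau}\nu(\tau)\,d\tau$ shows that $q$ maps the upper half-plane into itself. So does $-1/q$, and $s/q\to1$ at infinity. By Nevanlinna's representation of such functions [5],
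$$\frac1{q(s)}=\int_{\mathbb R}\frac{\Pi(d\tau)}{s+\tau}$$
for a probability measure $\Pi$. The function $1/q$ is real-analytic on $[-\omega,\infty)$ and near infinity, so $\Pi$ has compact support in $[\omega,\infty)$. Take $K(t)=\int e^{-\tau t}\,\Pi(d\tau)$. ∎

## 3. A hidden quasi-monotone system

If $|\varphi'|\le\ell$, the difference of two solutions of (2) solves
$$u_t+v_x=0,\qquad v_t+w_x=au-v,\qquad z_t=\beta\big((1-\theta)u-z\big),\qquad z:=u-w,\tag{8}$$
where $a(t,x)$ is a difference quotient of $\varphi$.

In this section $Y$ is any solution of (8) with bounded data and a measurable coefficient $|a|\le\kappa$. Such solutions exist, are unique, and grow at most exponentially in $L^\infty$. Their Laplace transforms therefore exist for large $s$. Derivatives in $x$ are distributional.

Define
$$j=v+(K+K')*v,\qquad g_\pm=\tfrac12(w\pm j).$$
Then $j(0)=v_0$, and
$$\hat j=\frac{s+1}q\,\hat v,\qquad \hat v=\Big(1+\hat b+\frac{q_0-1-\hat b}{s+1}\Big)\hat j.\tag{9}$$
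Thus $v$ is the time convolution of $j$ with a measure of total variation at most $C$.

**Lemma 5.** There is a function $\zeta(t)$ with $\int_0^\infty|\zeta|\le C$ such that
$$\partial_t(g_\pm+b*g_\pm)\pm\partial_xg_\pm=\frac{\kappa\pm a}2\,u-q_0g_\pm+\frac S2,\tag{10}$$
where $S=b(t)w_0+\zeta(t)e_0$ and $e_0=\theta u_0-w_0$.

*Proof.* The second equation of (8) gives
$$q\hat j=v_0+\widehat{au}-\hat w_x.\tag{11}$$
By Lemma 4, this means
$$\partial_t(j+b*j)+w_x=au-q_0j.\tag{12}$$

Put $u^\sharp=\hat u-u_0/s$ and $w^\sharp=\hat w-w_0/s$. The first equation of (8), together with (6), gives
$$\hat j_x=-\frac{s(s+1)}q\,u^\sharp=\Big(\kappa-\frac qh\Big)u^\sharp .$$
The third equation gives
$$w^\sharp=\frac{u^\sharp}h+\frac{\beta e_0}{s(s+\beta)}.$$
Therefore $qw^\sharp+\hat j_x=\kappa u^\sharp+\beta qe_0/(s(s+\beta))$. Substituting $q=q_0+s(1+\hat b)$ and $\kappa=\theta q_0$, we obtain
$$s(1+\hat b)w^\sharp+\hat j_x=\kappa\hat u-q_0\hat w+\hat\zeta e_0,\qquad \hat\zeta:=\frac{\beta(1+\hat b)-q_0}{s+\beta}.$$
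Here $\int|\zeta|\le1+\int b+q_0/\beta\le C$. Inverting the transform gives
$$\partial_t(w+b*w)+j_x=\kappa u-q_0w+S.$$
Adding and subtracting (12) proves (10). ∎

Note that $u=z+g_++g_-$ and
$$z_t+\theta\beta z=(1-\theta)\beta(g_++g_-).\tag{13}$$
Since $|a|\le\kappa$ and $b'\le0$, all couplings in (10) and (13) are nonnegative, including those to past values.

**Proposition 6.**

(i) Let $p(r)=|r|$ or $p(r)=\max(-r,0)$. With $G=p(g_+)+p(g_-)$ and $J=p(g_+)-p(g_-)$,
$$\partial_t\Big(G+b*G+\frac{q_0}\beta p(z)\Big)+\partial_xJ\le p(S).\tag{14}$$

(ii) For all $L,t>0$, $\ \|Y(t)\|_{L^1(-L,L)}\le C\|Y_0\|_{L^1(-L-t,L+t)}$.

(iii) If $w_0=\theta u_0\ge|v_0|$, then $|j|\le w\le u$. In particular $u\ge0$.

(iv) If $w_0=\theta u_0$, then $\|u(t)\|\le\int\max(|u_0|,|v_0|/\theta)\,dx$.

*Proof.* (i) Write (10) as
$$\big(\partial_t\pm\partial_x+q_0+b(0)\big)g_\pm=(-b')*g_\pm+\frac{\kappa\pm a}2u+\frac S2.$$
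The right side is locally bounded, so the chain rule holds along almost every characteristic. Multiply by $p'(g_\pm)$, with $p'(0):=0$, and use $p'(r)r=p(r)$ and $p'(r)r_1\le p(r_1)$. Adding the two inequalities gives
$$\partial_t(G+b*G)+\partial_xJ\le\kappa p(u)-q_0G+p(S).$$
Since $p(u)\le p(z)+G$, the right side is at most $q_0\big(\theta p(z)-(1-\theta)G\big)+p(S)$. In the same way, (13) gives
$$\partial_tp(z)\le\beta\big((1-\theta)G-\theta p(z)\big).$$
Adding $q_0/\beta$ times this inequality proves (14).

For (ii) and (iii), finite propagation speed lets us multiply the data by the indicator of a bounded interval. We may then integrate (14) over $[0,t]\times\mathbb R$.

(ii) For $p=|\cdot|$ we have $G=\max(|w|,|j|)$, so $\|w(t)\|+\|j(t)\|\le C\|Y_0\|$ for all $t$. The bounds for $z$ and $v$ follow from (13) and (9).

(iii) For $p(r)=\max(-r,0)$, the quantities $G(0)$, $p(z(0))$ and $p(S)$ all vanish. Hence $g_\pm\ge0$ and $z\ge0$ at all times.

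(iv) We may assume that $M=\max(|u_0|,|v_0|/\theta)$ is integrable. Let $Y^M$ solve (8), with the same coefficient $a$ and data $(M,0,\theta M)$. Part (iii) applies to $Y^M\pm Y$, so $|u|\le u^M$. By conservation of mass, $\int u^M(t)=\int M$. ∎

Statements (ii)–(iv) are invariant under the rescaling of $(t,x)$.

## 4. Convergence

### Proof of Theorem 1(a)

Replace $\varphi$ by its continuous extension that is constant on each side of $[-\Lambda\mu,\Lambda\mu]$. Then $|\varphi'|\le\ell$ everywhere, and a global solution exists. Once we show $|u|\le\Lambda\mu$, it also solves the original system. The entropy solution $U$ is unaffected.

Let $A_\pm=\max_{|r|\le\mu}(\theta r\pm\varphi(r))$, attained at $r_\pm$. Then
$$A_++A_-\le\theta|r_++r_-|+\ell|r_+-r_-|\le2\theta\Lambda\mu.$$
Put $u^*=(A_++A_-)/(2\theta)$. Let $Y^*$ be the solution of (2) with constant data $\big(u^*,(A_+-A_-)/2,\theta u^*\big)$. Its first component equals $u^*$ at all times.

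Initially $w^*\pm v^*=A_\pm\ge w_0\pm v_0$. So Proposition 6(iii) applies to $Y^*-Y$ and gives $u\le u^*\le\Lambda\mu$. The lower bound is symmetric. Part (iii) and (9) then bound all components of $Y^*-Y$. Since $Y^*$ is bounded, so is $Y$.

The $L^1$ estimate follows from Proposition 6(iv), since $|\varphi(u_0)-\varphi(\tilde u_0)|\le\ell|u_0-\tilde u_0|$. Applying it to translates gives the bound on the total variation. ∎

### Proof of Theorem 1(b)

By Proposition 6(ii) and the local $L^1$ contraction for (1), it suffices to treat smooth $u_0$ with compactly supported derivative. Then $Y$ is Lipschitz on each strip $[0,T]\times\mathbb R$, and equals a constant equilibrium near each spatial end of the strip. Let $V=\mathrm{TV}(u_0)$.

**Step 1: derivative bounds.** Apply Proposition 6(ii) to differences of translates. This gives $\|Y_x(t)\|\le CV$, and hence $\|u_t(t)\|\le CV$. The quantity $e=\theta u-w$ solves
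$$e_t+\beta e=-(1-\theta)u_t,\qquad e(0)=0,$$
so $\|e(t)\|\le CV$.

**Step 2: approximate Kruzhkov entropies.** Fix $k\in\mathbb R$. Bars denote the quantities of Section 3 for $\bar Y=Y-E(k)$, with $p=|\cdot|$. Here $|\bar S|=\theta b(t)|u_0-k|$. Thus (14) says that
$$\partial_t\eta_k+\partial_x\Psi_k\le0,\tag{15}$$
where
$$\eta_k=q_0\Big(\bar G+b*\bar G+\theta|u_0-k|\int_t^\infty b+\frac{q_0}\beta|\bar z|\Big),\qquad\Psi_k=q_0\bar J.$$
Let $Q(u,k)=\operatorname{sgn}(u-k)(\varphi(u)-\varphi(k))$. We claim that
$$\big|\eta_k-|u-k|\big|+|\Psi_k-Q(u,k)|\le R(t,x)+Ce^{-\omega t}|u_0(x)-k|,\tag{16}$$
where $R$ is independent of $k$ and $\|R(t)\|\le CV$.

Put $\phi=\varphi(u)-\varphi(k)$ and $K_1(t)=\int_t^\infty K$, so that $K_1(0)=1/q_0$. By (11), $\bar j=K(t)\phi(0)+K*(\phi-w_x)$. Integration by parts gives
$$\bar j-\phi/q_0=(K-K_1)(t)\,\phi(0)-K*w_x-K_1*\partial_t\varphi(u).$$
Define $g^{\rm eq}_\pm=(\kappa\bar u\pm\phi)/(2q_0)$. Since $|\phi|\le\kappa|\bar u|$, we have
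$$|g^{\rm eq}_+|+|g^{\rm eq}_-|=\theta|\bar u|,\qquad q_0\big(|g^{\rm eq}_+|-|g^{\rm eq}_-|\big)=Q(u,k).$$
Let $D=\sum_\pm|\bar g_\pm-g^{\rm eq}_\pm|+|\bar z-(1-\theta)\bar u|$. The formula for $\bar j$ gives
$$D\le2|e|+K*|w_x|+\ell K_1*|u_t|+Ce^{-\omega t}|u_0-k|.$$
Now $|\Psi_k-Q(u,k)|\le q_0D$, and (7) gives
$$\big|\eta_k-|u-k|\big|\le C(D+b*D)+\kappa\int_0^\infty b(\tau)\,\big|u((t-\tau)_+)-u(t)\big|\,d\tau.$$
Claim (16) follows from Step 1 and the exponential bounds in Lemma 4.

**Step 3: doubling of variables.** Let $\chi\ge0$ be smooth, with integral $1$, support in $(0,\delta)\times(-\delta,\delta)$, and $\iint|\nabla\chi|\le C/\delta$. Below, $U=U(t',x')$, and $\chi$ and its partial derivatives $\chi_1,\chi_2$ are evaluated at $(t'-t,x'-x)$. Set
$$\Theta(t)=\iiint\eta_{U}(t,x)\,\chi\,dt'dx'dx.$$
The entropy solution satisfies $\|U(t+\tau,\cdot+y)-U(t)\|\le(\tau+|y|)V$ for $\tau\ge0$. With (16), this yields
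$$\big|\Theta(t)-\|u(t)-U(t)\|\big|\le CV(1+\delta).\tag{17}$$

Test (15) against $\chi$ with $k=U(t',x')$, and integrate in $(t',x')$:
$$\Theta(T)-\Theta(0)\le-\int_0^T\!\!\iiint(\eta_U\chi_1+\Psi_U\chi_2).$$
The entropy inequality for $U$, with the constant $u(t,x)$, gives
$$0\le\int_0^T\!\!\iiint\big(|u-U|\chi_1+Q(u,U)\chi_2\big).$$
Adding these and using (16),
$$\Theta(T)-\Theta(0)\le\frac{CV}\delta\int_0^T\big(1+e^{-\omega t}(t+2\delta)\big)dt\le CV\Big(1+\frac T\delta\Big).$$
By (17), $\|u(T)-U(T)\|\le CV(1+\delta+T/\delta)$.

For $T\ge1$, take $\delta=\sqrt T$. For $T\le1$, Step 1 bounds the error directly by $CVT$. In both cases the error is at most $CV\sqrt T$. Undoing the rescaling gives $CV\sqrt{\varepsilon_aT}$. ∎

### Proof of Theorems 2(a) and 1(c)

Theorem 1(c) is a special case of Theorem 2(a), applied to the modified flux. We return to unscaled variables. Recall from Section 2 that $\varepsilon_s\le4\varepsilon_a/\ell^2$.

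By Proposition 6(ii) and the local contraction for (1), it suffices to treat one fixed datum $Y_0$ that is smooth and compactly supported. As in Step 1, $\|Y_x(t)\|$ and $\|u_t(t)\|$ are bounded uniformly in $t$ and $n$. Moreover,
$$\Big(\partial_t+\frac1{\varepsilon_a}\Big)(v-\varphi(u))=-w_x-\partial_t\varphi(u),\qquad\Big(\partial_t+\frac1{\varepsilon_s}\Big)(\theta u-w)=-(1-\theta)u_t.$$
Hence, at $t_n=\sqrt{\varepsilon_a^n}$, we have $Y^n(t_n)\to E(u_0)$ in $L^1_{\rm loc}$.

Use Proposition 6(ii) to compare $Y^n(t_n+\cdot)$ with the solution having data $E(u_0)$. Theorem 1(b) then gives $u^n(t_n+\cdot)\to U$ in $C([0,T];L^1_{\rm loc})$. Finally, $\|u^n(t_n+t)-u^n(t)\|=O(t_n)$ uniformly in $t$. ∎

## 5. Sharpness

In the units $\varepsilon_a=1$, take $\varphi(u)=au$. Solutions proportional to $e^{\xi x}$ satisfy a linear ODE system in $t$, with characteristic polynomial
$$P_a(s,\xi)=(s+\beta)(s^2+s+a\xi)-(s+\theta\beta)\xi^2.$$
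Completing the square in $\xi$ and using (5),
$$P_\kappa(s,\xi)=\frac{(s+\beta)(s+\gamma)(s+\sigma)^2}{s+\theta\beta}-(s+\theta\beta)\Big(\xi-\frac{\kappa h(s)}2\Big)^2.$$
Therefore
$$P_\kappa\text{ and }\nabla P_\kappa\text{ vanish at }(-\sigma,\xi_*),\qquad \xi_*:=\frac{\kappa h(-\sigma)}2=\frac{2\sigma(1-\sigma)}\kappa>0.\tag{18}$$

### Proof of Theorem 2(b)

Pass to a subsequence with $\rho_n\to\rho\in[0,\infty]$ and $\kappa(\theta,\rho)<\ell$, where $\kappa$ is extended by continuity. Steps 1–3 treat $\rho>0$.

**Step 1: choice of speed.** For $0\le c<\sqrt\theta$ and $d>0$, put
$$m_0=\frac{\theta-c^2}{1-c^2}\in(0,1),\qquad F(m)=\frac{(1-c^2)\,m(m_0-m)}{d(1-m)}\quad(m<1).$$
We choose $c$ and $d$ so that
$$c=d/\rho,\qquad c+\max_{[0,m_0]}F<\ell.\tag{19}$$
If $\rho=\infty$, take $c=0$ and $d$ large.

If $\rho<\infty$, take $c=\sigma/\xi_*$ and $d=c/\beta$. Then $c=\kappa/(2-2\sigma)<\kappa<\sqrt\theta$. The cubic $\xi\mapsto P_\kappa(-c\xi,\xi)$ vanishes at $0$ and, by (18), has a double zero at $\xi_*$. So it equals $c(1-c^2)\xi(\xi-\xi_*)^2$, which is nonnegative for $\xi>0$. Direct substitution of $\xi=m/d$ gives
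$$P_\kappa(-c\xi,\xi)=\beta\xi(1-m)\big(\kappa-c-F(m)\big).$$
Thus $c+F\le\kappa<\ell$ on $[0,m_0]$, which proves (19).

**Step 2: construction of the flux.** For small $\delta>0$, choose a smooth function $m:\mathbb R\to[-\delta,m_0+\delta]$ such that:

- $|m'|\le\delta$;
- $m=m_0/2$ near $-\infty$, and $m=-\delta$ near $+\infty$;
- $m>m_0$ at some point.

Define
$$\psi(y)=\exp\Big(\frac1d\int_0^ym\Big),\qquad\Phi(y)=\int_{-\infty}^y\psi,\qquad u(y)=\Phi-d\psi.$$
The function $\psi$ decays exponentially at both ends, and $u'=(1-m)\psi>0$. So $u$ is a diffeomorphism onto $(0,u_+)$, where $u_+=\int_{\mathbb R}\psi$. Define $\Gamma$ on this interval by
$$\Gamma(u(y))=(1-c^2)(m_0-m(y))\,\psi(y).$$
Then
$$\Gamma'(u(y))=F(m)-\frac{(1-c^2)m'}{1-m}.$$
Thus $\Gamma$ is affine near both endpoints and tends to zero there. Its slopes there are $F(m_0/2)>0$ and $F(-\delta)<0$.

Extend $\Gamma$ affinely to $\mathbb R$, and set $\varphi(r)=cr+\Gamma(r)$. This flux is smooth. By (19), and since $F\ge0$ on $[0,m_0]$, we have $|\varphi'|<\ell$ when $\delta$ is small. Fix such a $\delta$.

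The function $u_+\mathbf 1_{\{x>ct\}}$ is a weak solution of (1), because $\Gamma(0)=\Gamma(u_+)=0$. Oleinik's entropy condition for this increasing jump requires $\Gamma\ge0$ on $[0,u_+]$. It fails at the points where $m>m_0$.

**Step 3: travelling waves.** By construction, $(\Phi,u)$ solves
$$d\,\Phi'=\Phi-u,\qquad(1-c^2)u'-(1-\theta)\Phi'=\varphi(u)-cu,\tag{20}$$
and connects $(0,0)$ to $(u_+,u_+)$. At an equilibrium, the Jacobian of this planar system has
$$\det=\frac{\Gamma'}{d(1-c^2)},\qquad\operatorname{tr}=\frac{\theta-c^2+d\,\Gamma'}{d(1-c^2)}.$$
So $(0,0)$ is a hyperbolic source and $(u_+,u_+)$ is a hyperbolic saddle.

Keep $\varphi$ and $d$ fixed, and replace $c$ in (20) by $c_n=d/\rho_n\to c$. The connection persists for large $n$. Indeed, the saddle and its local stable manifold depend continuously on the parameter [6]. The origin remains a source, with a neighbourhood that it attracts backward in $y$, uniformly for large $n$. Followed backward for a fixed finite time, the perturbed stable manifold enters this neighbourhood. We obtain connections $(\Phi_n,u_n)$ which, suitably translated, converge to $(\Phi,u)$ uniformly on $\mathbb R$.

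Since $c_n\rho_n=d$, substitution shows that
$$Y^n(t,x)=\big(u_n,\ c_nu_n,\ u_n-(1-\theta)\Phi_n\big)\Big(\frac{x-c_nt}{\varepsilon_a^n}\Big)$$
solves (2). These solutions are smooth and uniformly bounded. They converge in $C([0,T];L^1_{\rm loc})$ to $E(u_+\mathbf 1_{\{x>ct\}})$. This proves the assertion for $\rho>0$.

**Step 4: the case $\rho=0$.** Now $\ell>\sqrt\theta$. Take $\varphi(u)=\ell u$. As $\beta\to\infty$, the polynomial $P_\ell(s,i\tau)/\beta$ tends to $s^2+s+i\ell\tau+\theta\tau^2$. This limit has a root
$$s=-i\ell\tau+(\ell^2-\theta)\tau^2+O(\tau^3).$$
Fix a small $\tau>0$ for which $\operatorname{Re}s>0$. By Hurwitz's theorem, $P_\ell(\cdot,i\tau)$ with $\beta=1/\rho_n$ has roots $s_n\to s$. The functions
$$Y^n=\varepsilon_a^n\operatorname{Re}\Big[\Big(1,\ \frac{is_n}\tau,\ \frac{\theta+\rho_ns_n}{1+\rho_ns_n}\Big)e^{(s_nt+i\tau x)/\varepsilon_a^n}\Big]$$
solve (2). Their data tend uniformly to $E(0)$, but $u^n(t)$ is unbounded in $L^1_{\rm loc}$ for every $t>0$. ∎

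### Proof of Theorem 3

If $\ell\le\min(\theta,\kappa)$, the difference of two ordered equilibrium data satisfies the hypothesis of Proposition 6(iii). So order is preserved. For the converse, we find a linear flux and a datum $u_0\ge0$ for which $u$ takes negative values.

*Case $\ell>\theta$.* Take $\varphi(u)=\ell u$ and $u_0=\mathbf 1_{\{x>0\}}$. Integrating the three kinetic densities along characteristics gives $u=(\theta-\ell)/2+O(t)$ on $-t<x<0$. This is negative for small $t$.

*Case $\ell>\kappa$.* Take $\varphi(u)=au$, with $\kappa<a<\min(\ell,\sqrt\theta)$ and $a$ close to $\kappa$. By (18),
$$P_a(s,\xi_*)=(s+\sigma)^2(s+1+\beta-2\sigma)+(a-\kappa)\xi_*(s+\beta).$$
This is positive for real $s>-\beta$, so the two roots near $-\sigma$ are not real. The third root is real and close to $-(1+\beta-2\sigma)<-\sigma$.

The equilibrium datum with $u_0=e^{\xi_*x}$ gives $u=e^{\xi_*x}A(t)$, where $A$ is a combination of the three corresponding exponentials and
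$$A(0)=1,\qquad A'(0)=-a\xi_*,\qquad A''(0)=\theta\xi_*^2.$$
Since $a^2\ne\theta$, the function $A$ is not a single exponential. Its oscillating part is therefore nonzero, and it dominates for large $t$. Hence $A(T)<0$ for some $T$.

By finite propagation speed, the bounded datum $u_0=e^{\xi_*x}\mathbf 1_{\{|x|<T+1\}}$ gives the same negative values of $u(T,x)$ for $|x|<1$. ∎
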